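\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Propagation of curved folding]{Propagation of curved folding: The circular pleat folds with any number of creases, but not around every hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
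We study isometric embeddings of a planar sheet that are creased along prescribed nested convex curves. We prove that the sheet folds, continuously from the flat state and without self-intersections, whenever the foldlines are taken at small and nearly equal steps from a smooth family of closed curves of positive curvature. The bound on the step does not depend on the number of foldlines, which may be infinite. In particular the equally spaced circular pleat folds with any number of creases once its hole is large enough compared with the spacing. We also show that, with two or more creases and a small hole, it has no embedded fold with $C^3$ strips. In this class the conjecture of Demaine, Demaine, Hart, Price and Tachi on concentric pleats is therefore true for fine patterns and false in general.
\end{abstract}

\maketitle

\section{Introduction}
A paper annulus that is pleated along concentric circles buckles into a saddle. This model goes back to the Bauhaus and is one of the oldest examples of curved origami. The geometry of a single curved crease is well understood \cite{huffman,FT,lens}, and so is the buckling of one closed crease \cite{DDMS}. With several creases it is no longer clear that the model exists without stretching. Demaine, Demaine, Hart, Price and Tachi \cite{DDHPT} proved that the pleat of concentric squares does not. They conjectured that the circular pleat does, together with every similar pattern of concentric smooth convex curves.

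Dias and Santangelo \cite{DS} gave numerical evidence for the conjecture and formally derived equations for the limit of vanishing spacing. Patterns with prescribed rulings, which are in general overdetermined, are studied in \cite{mundilova}. To our knowledge the strongest existence result is due to Alese \cite[Theorem 6.1]{alese}: a proper fold along a curve $\Gamma$ propagates to $N$ rescaled copies $(1+jc)\Gamma$ if $c$ is smaller than a bound that depends on $N$. That result gives no lower bound for the total width $Nc$, allows self-intersections, and does not provide a motion from the flat state. The case of infinitely many prescribed foldlines is left open there.

We prove the following for every smooth closed curve $\Gamma$ of positive curvature around the origin (Theorem \ref{main} and Corollary \ref{cor}).
\begin{itemize}
\item The pattern $(1+jc)\Gamma$, $0\le j\le N+1$, folds for all $c<\bar c$, where $\bar c$ \emph{does not depend on $N$}.
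\item The \emph{infinite} pattern $q^j\Gamma$, $j\ge0$, folds for all $q<1$ close to $1$.
\item These folds are embedded, have alternating mountains and valleys, and are reached by a continuous motion from the flat sheet.
\end{itemize}
The curves need not be similar: parallel curves and confocal ellipses are covered as well. Unlike \cite{alese}, we do not prescribe the first ridge but construct it. Propagation from a prescribed ridge can be destroyed by small perturbations \cite[Proposition 7.1]{alese}.

Some fineness hypothesis is necessary. The circular pleat with radii $r,r+1,\dots,r+N+1$, which folds for all $N$ when $r$ is large, has no fold when $r$ is small and $N\ge2$ (Theorem \ref{hole}). If it is continued outwards forever, its fold angles have supremum at least $120^\circ$, so there is no folding motion (Proposition \ref{outwards}).

The existence proof rests on the observation that propagation from one foldline to the next is, to leading order, Richardson's leapfrog scheme for the heat equation. This scheme is unstable as an initial value problem. It is known in numerical analysis that the leapfrog rule can instead be used as a boundary value method \cite{AV}, and we follow this idea. The overall shape of the pleat is determined from the outside inwards, and the fold angle from the inside outwards. The two heat equations that appear are a small-slope counterpart of the continuum equations of \cite{DS}.

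The paper is organized as follows. In \S\ref{strips} we fix the notation and describe the developable between two nearby curves. In \S\ref{local} we reduce folding to an equation for the height of the ridges, whose linear part is solved in \S\ref{linear}. The main theorem is proved in \S\ref{infinite} and the two obstructions in \S\ref{why}.

\section{Convex families and parabolic developables}\label{strips}
A \emph{pattern} is a finite or infinite sequence of nested smooth closed convex plane curves. Consecutive curves bound a \emph{strip}, the closure of the union of the strips is the \emph{sheet}, and a curve bounding two strips is a \emph{foldline}. A \emph{fold} is a continuous injective map of the sheet into $\R^3$ such that
\begin{itemize}
\item it is a $C^3$ isometric immersion on every closed strip;
\item the \emph{fold angle} between the unit normals of adjacent strips lies in $(0,\pi)$ at every point of every foldline.
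\end{itemize}
The image of a foldline is its \emph{ridge}. A \emph{folding motion} is a family $\Phi^\eps$, $0\le\eps\le\eps_0$, continuous in the Lipschitz norm, such that $\Phi^0$ is the flat sheet and $\Phi^\eps$ is a fold for $\eps>0$.

A \emph{convex family} is a smooth family $(\Gamma_t)_{t\le0}$ of simple closed curves of positive curvature, moving outwards with positive normal speed as $t$ increases, such that $\Gamma_t=e^t\Gamma$ for all $t$ below some $-T<0$. A sequence $0\ge t_1>t_0>t_{-1}>\dots\to-\infty$ is \emph{$\delta$-fine} if its steps $h_j=t_{j+1}-t_j$ satisfy
\[
h_j\le\delta,\qquad |h_{j+1}-h_j|\le\delta h_j .
\]
We fix a convex family. Constants $C,c>0$ never depend on $\delta$ or on the sequence.

\subsection*{Coordinates}
Let $s$, $k$ and $V$ be the arc length, curvature and normal speed of $\Gamma_t$, and put $dx=\sqrt{k/V}\,ds$. The total $x$-length is constant for $t\le-T$, and replacing $t$ by $f(t)$ multiplies it by $\sqrt{df/dt}$. We may therefore assume that it is constant for all $t$. This change turns $\delta$-fine sequences into $C\delta$-fine ones. We obtain a parametrization $\gamma(t,x)$, with $x$ on a fixed circle, such that $\gamma=e^t\gamma_0(x)$ for $t\le-T$. Since $k|\gamma_x|^2=V$, we can write
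\[
\gamma_t+\gamma_{xx}=B\gamma_x,\qquad \gamma_{tx}=B_1\gamma_t+B_2\gamma_x,\qquad \gamma_{tt}=B_3\gamma_t+B_4\gamma_x .
\]
For $t\le-T$ the function $B$ is independent of $t$, $B_1=B_4=0$ and $B_2=B_3=1$. A prime denotes $\partial_x$, $|\cdot|_p$ is the H\"older norm of $C^p$ in $x$, and
\[
H=\partial_x^2-B\partial_x .
\]

\subsection*{The developable between two curves}
Prescribe heights $z$ over $\Gamma_t$ and $z+hd$ over $\Gamma_{t+h}$, where $h$ is small and of either sign. By Taylor's formula
\[
\gamma(t+h,x+hy)-\gamma(t,x)=h(1+hl_1)\gamma_t+h(y+hl_2)\gamma_x .
\]
Here $l_1,l_2$ are smooth in $(h,t,x,y)$, with bounded derivatives for bounded $y$, and $l_1\gamma_t+l_2\gamma_x=\frac12\gamma_{tt}+y\gamma_{tx}+\frac12y^2\gamma_{xx}$ at $h=0$.

An affine function of the plane whose graph is tangent to the first space curve at $x$ is determined by its derivative $n$ in the direction $\gamma_t$. The graph meets the second curve at $x+hy$ exactly when $n=d+h\Psi_h(y)[z,d]$, where
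\begin{multline*}
\Psi_h(y)[z,d]=\frac1{1+hl_1}\Big(y\int_0^1d'(x+\lambda hy)\,d\lambda\\
+y^2\int_0^1(1-\lambda)z''(x+\lambda hy)\,d\lambda-l_1d-l_2z'\Big).
\end{multline*}
It is tangent to the second curve there exactly when also $\partial_y\Psi_h=0$. At $h=0$,
\begin{equation}\label{psi0}
\Psi_0(y)[z,d]=\tfrac12ay^2+\tau y-\tfrac12(B_3d+B_4z'),
\end{equation}
where $a=d+Hz$ and $\tau=d'-B_1d-B_2z'$.

\begin{lemma}\label{strip}
Given $K$, the following hold for small $|h|$, with $R$ and $C$ depending on $K$.
\begin{enumerate}
\item If $|z|_{7/2}+|d|_{5/2}\le K$ and $|a|\ge1/K$, then $\Psi_h(\cdot)[z,d]$ has for each $x$ a unique critical point $y(x)$ in $[-R,R]$. It satisfies $|y|_{3/2}\le C$ and $|y+\tau/a|_0\le C|h|$.
\item For each $x$, the derivative of the critical value in a direction $[\tilde z,\tilde d]$ is $\Psi_h(y)[\tilde z,\tilde d]$.
\item If $|y|_{3/2},|\bar y|_{3/2}\le K$ and $|\tilde z|_{7/2}+|\tilde d|_{5/2}\le1$, then
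\[
\big|\Psi_h(y)[\tilde z,\tilde d]\big|_{3/2}\le C,\qquad \big|(\Psi_h(y)-\Psi_0(\bar y))[\tilde z,\tilde d]\big|_0\le C(|h|+|y-\bar y|_0).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The two integral terms together have $y$-derivative $d'(x+hy)+y\int_0^1z''(x+\lambda hy)\,d\lambda$. Hence $\partial_y\Psi_h$ is bounded in $C^{3/2}$ as a function of $(x,y)$, and $\Psi_h-\Psi_0=O(h)$ together with two $y$-derivatives. Now (1) follows from \eqref{psi0} and the implicit function theorem. Claim (2) holds because $\Psi_h$ is linear in $[z,d]$ and $y$ is critical. Claim (3) is read off the formula, since $\tilde d'$ and $\tilde z''$ are bounded in $C^{3/2}$.
\end{proof}

\section{Local curved folding in terms of the height}\label{local}
Given a $\delta$-fine sequence, our unknown is a sequence $z=(z_j)_{j\le1}$ of functions of $x$. The height over $\Gamma_{t_j}$ will be $\eps z_j$. For any sequence $u$ put
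\[
Du_j=\frac{u_{j+1}-u_j}{h_j},\qquad Su_j=\frac{u_j+u_{j-1}}2,\qquad DSu_j=\frac{u_{j+1}-u_{j-1}}{2h_j},
\]
and let $d=Dz$ and $\sigma_j=(-1)^j$. Coefficients acting on the $j$-th term are evaluated at $t_j$.

Let $W(t)>0$ have bounded logarithmic derivative, with $W\le Ce^{(1+\eta)t}$ for some $\eta>0$. We call $z$ \emph{admissible} if, for a fixed $K$,
\begin{gather*}
|z_j|_{7/2}+|d_j|_{5/2}\le KW(t_j),\\
\sigma_j(d_j+Hz_j)\ge W(t_j)/K,\qquad \sigma_{j-1}(d_{j-1}+Hz_j)\ge W(t_j)/K .
\end{gather*}
For small $\delta$ and $j\le0$, Lemma \ref{strip} applies after division by $W(t_j)$. Let $y_j^+,r_j^+$ be the critical point and value of $\Psi_{h_j}[z_j,d_j]$, and $y_j^-,r_j^-$ those of $\Psi_{-h_{j-1}}[z_j,d_{j-1}]$. The tangent planes on the two sides of the $j$-th foldline have slopes
\[
n_j^+=d_j+h_jr_j^+,\qquad n_j^-=d_{j-1}-h_{j-1}r_j^-
\]
in the direction $\gamma_t$. Let $m^\pm$ be their slopes along the outer unit normal of the foldline, and let $b=z_s$. Computing the second derivative of a height function in the direction $\gamma_x$ in two ways gives
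\begin{equation}\label{apm}
n^\pm+Hz=|\gamma_x|^2(z_{ss}+km^\pm).
\end{equation}
For small $\eps$ define $\beta^\pm$ by $\eps m^\pm=\sqrt{1-\eps^2b^2}\,\sin\beta^\pm$, and put $\vartheta=\beta^+-\beta^-$. Finally set
\begin{align*}
\cE(z)&=\tfrac12(n^++n^-)+Hz=SDz+Hz+\cT r,& (\cT r)_j&=\tfrac12(h_jr_j^+-h_{j-1}r_j^-),\\
\cC_\eps(z)&=\tfrac12(1-\cos\vartheta)|\gamma_x|^2z_{ss}.
\end{align*}
The next lemma uses Darboux's classical reduction of an isometric immersion to one of its coordinates.

\begin{lemma}\label{build}
Let $z$ be admissible and let $\delta$ and $\eps>0$ be small. If $\cE(z)=\cC_\eps(z)$, then the pattern $(\Gamma_{t_j})$ has a fold $(\Pi,u)$ into $\R^2\times\R$ with $u=\eps z_j$ on $\Gamma_{t_j}$ and $|\nabla\Pi-\mathrm{Id}|\le C\eps^2$. Mountains and valleys alternate, and the fold angle along $\Gamma_{t_j}$ is comparable to $\eps e^{-t_j}W(t_j)$.
\end{lemma}
\begin{proof}
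\emph{The strips.} Join $\gamma(t_j,x)$ to $\gamma(t_{j+1},x+h_jy_j^+(x))$ by a segment. Since $y_j^+$ is bounded in $C^1$ and $\delta$ is small, the resulting map of a closed annulus has nonvanishing Jacobian and is a diffeomorphism on both boundary circles. So the segments foliate the strip.

Extend the heights $\eps z_j$ linearly along the segments to a function $u$. The plane tangent to both space curves at the ends of a segment is tangent to the graph of $u$ along all of it. Thus $\nabla u$ is constant on the segments and $\det\nabla^2u=0$. By the uniqueness in Lemma \ref{strip}, $y_{j+1}^-$ describes the same segments, so $\eps n^\pm$ are the one-sided slopes of $u$. For a fixed step the equations for $y_j^+$ and $n_j^+$ involve only first derivatives of $z_j$ and $z_{j+1}$. Hence $\nabla u$ is $C^{5/2}$ on each closed strip. The uniform bounds of Lemma \ref{strip} give
\begin{equation}\label{decay}
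|\nabla u|\le C\eps e^{\eta t},\qquad |\nabla^2u|\le C\eps e^{(\eta-1)t}.
\end{equation}
The Euclidean metric minus $du^2$ has curvature $-\det\nabla^2u/(1-|\nabla u|^2)^2=0$. On each strip it therefore has a local $C^3$ developing map $\Pi$, and $(\Pi,u)$ is an isometric immersion.

\emph{The foldlines.} The developing maps on the two sides of a foldline send it to plane curves of equal speed. They can be matched if the curvatures $\tilde k^\pm$ of these curves agree. Put $q=u_{ss}/\sqrt{1-u_s^2}$. In the normal plane of the ridge, its curvature vector has horizontal component $-(1-u_s^2)\tilde k^\pm$ and component $q$ orthogonal to that. The outer conormal of the strip makes the angle $\beta^\pm$ with the horizontal direction. The geodesic curvature is $k$, so
\[
(1-u_s^2)\tilde k^\pm=(k+q\sin\beta^\pm)/\cos\beta^\pm .
\]
Hence $\tilde k^+=\tilde k^-$ if $k\sin\frac{\beta^++\beta^-}2+q\cos\frac\vartheta2=0$. Multiplying by $2\cos\frac\vartheta2$ turns this condition into
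\[
k(m^++m^-)+(1+\cos\vartheta)z_{ss}=0,
\]
which by \eqref{apm} is $\cE(z)=\cC_\eps(z)$. The signed fold angle is $\vartheta$. By \eqref{apm} we have $m^+-m^-=(n^+-n^-)/V$, so admissibility gives the claims on its size and sign.

\emph{Closing up.} We now have a continuous $\Pi$ on the universal cover of the sheet minus the origin. Write $\nabla\Pi=R_\varphi G$, where $R_\varphi$ is a rotation, $\det G>0$ and $G\gamma_x$ is a positive multiple of $\gamma_x$. The angle $\varphi$ is continuous across the foldlines. The matrix $G$ is a smooth function of $\nabla u$ and of the direction of $\gamma_x$, with $G=\mathrm{Id}+O(|\nabla u|^2)$. The equation $\operatorname{curl}\nabla\Pi=0$ and \eqref{decay} give
\[
|\nabla\varphi|\le C|\nabla G|\le C\eps^2e^{(2\eta-1)t}.
\]
The increment of $\varphi$ around $\Gamma_t$ does not depend on $t$ and tends to zero as $t\to-\infty$, so it vanishes. The same argument then applies to the increment of $\Pi$. Moreover $\varphi$ and $\Pi$ have limits at the origin, which we normalize to be zero. Then $|\nabla\Pi-\mathrm{Id}|\le C\eps^2$ on the convex sheet, so $\Pi$ is injective.
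\end{proof}

\section{The propagation as a leapfrog scheme}\label{linear}
For sequences put $\|u\|_p=\sup_j|u_j|_p$, over the indices for which the terms are defined, and let
\[
\|z\|_{\cX}=\|z\|_{7/2}+\|Dz\|_{5/2}+\|DSDz\|_{1/2},\qquad \|f\|_{\cY}=\|f\|_{3/2}+\|Df\|_{1/2}.
\]
The indices are $j\le1$ in $\cX$ and $j\le0$ in $\cY$. A \emph{weight} is a function $U(t)>0$ with $|U_t|+|U_{tt}|\le CU$. The norms of $\cX_U$ and $\cY_U$ are those of the sequence divided by $U(t_j)$. By the discrete Leibniz rule, dividing after taking the differences gives uniformly equivalent norms. Once a weight is fixed, estimates at $t$ are understood relative to $U(t)$. From the definition of $\cT$,
\begin{equation}\label{T}
\|\cT r\|_{\cY}\le C(\delta\|r\|_{3/2}+\|r\|_{1/2}).
\end{equation}

\begin{lemma}\label{leapfrog}
There is $\lambda_0>0$ such that, for small $\delta$, the operator $\cP z=SDz+z''-\lambda_0z$ has a linear right inverse $\cY_U\to\cX_U$ of norm at most $C$.
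\end{lemma}
\begin{proof}
Continue the steps $h_j$, the weight and the datum $f$ as constants, so that $j$ ranges over $\mathbb Z$. We first show that for all $\lambda>0$
\begin{equation}\label{res}
\|(\lambda-DS)^{-1}\|_{\ell^\infty\to\ell^\infty}\le C/\lambda .
\end{equation}
With $x_j=\lambda h_j$, the equation $(\lambda-DS)u=\lambda g$ reads $2x_ju_j-u_{j+1}+u_{j-1}=2x_jg_j$. Let $q_j=\sqrt{1+x_j^2}-x_j$ and $s_j=g_j(1-q_j^2)/(1+q_j^2)$. Solve
\[
p_j=s_j+q_jp_{j+1},\qquad o_j=s_j-q_jo_{j-1}
\]
by iteration. Since $|s_j|\le2(1-q_j)\|g\|_\infty$, the series telescope and $|p_j|,|o_j|\le2\|g\|_\infty$. For $u=p+o-s$, the identity $q_j^{-1}-q_j=2x_j$ gives
\[
2x_ju_j-u_{j+1}+u_{j-1}=2x_jg_j+(q_{j-1}-q_j)p_j+(q_{j+1}-q_j)o_j .
\]
As $|q_{j\pm1}-q_j|\le2\delta x_j$, the relative error is $O(\delta)$, and a Neumann series yields a right inverse obeying \eqref{res}.

A bounded solution of the homogeneous equation satisfies $u_ju_{j+1}-u_{j-1}u_j=2x_ju_j^2$. So $u_ju_{j+1}$ is monotone and $\sum x_ju_j^2<\infty$. Since $\sum x_j$ diverges at both ends, both limits of $u_ju_{j+1}$ vanish, and $u=0$. This proves \eqref{res}. Conjugating by the weight changes $DS$ by a bounded operator, so \eqref{res} also holds in the weighted space $\ell^\infty_U$ for $\lambda\ge\lambda_0$.

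By the resolvent identity, the $i$-th derivative of the symbol $\omega\mapsto(\lambda_0+\omega^2-DS)^{-1}$ is $O((1+|\omega|)^{-2-i})$. Its piece at frequency $2^l$ thus has a convolution kernel of $L^1$ norm $O(4^{-l})$. By the dyadic characterization of H\"older spaces, the multiplier maps $\ell_U^\infty$-valued $C^{1/2}$ functions to $C^{5/2}$ functions (this is the argument behind the multiplier theorems of \cite{ABB}). We can therefore solve $DSd+d''-\lambda_0d=Df$ with $\|d\|_{5/2}+\|DSd\|_{1/2}\le C\|f\|_{\cY}$.

Define $z$ by $z''-\lambda_0z=f-Sd$, so that $\|z\|_{7/2}\le C\|f\|_{\cY}$. Applying $D$ gives $(\partial_x^2-\lambda_0)(Dz-d)=0$. Hence $Dz=d$ and $\cP z=f$.
\end{proof}

\subsection*{The model pleat}
For $t\le-T$ the Wronskian $J=\det(\gamma_0,\gamma_0')>0$ satisfies $J'=BJ$. So $-H=-J\partial_xJ^{-1}\partial_x$ is self-adjoint in $L^2(dx/J)$, and the coordinates of $\gamma_0$ have eigenvalue $1$. Fix an eigenvalue $\mu>1$, its eigenspace $E$ and a unit vector $\xi_0\in E$. Fix $\eta>0$ such that $[\mu-2\eta,\mu+2\eta]$ contains no other eigenvalue; then $\mu-2\eta>1$.

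The equation $Z_t+HZ=0$ is well posed for decreasing $t$. Its adjoint is a linear parabolic equation with smooth coefficients on a circle, so a solution of the adjoint that vanishes at some time vanishes identically \cite{LM}. The propagator from $0$ to $-T-1$ therefore has dense range. Consequently:
\begin{itemize}
\item[$(*)$] the components of $Z(-T-1)$ with eigenvalue at most $\mu$ can be prescribed freely, by smooth data $Z(0)$ in a fixed finite-dimensional space.
\end{itemize}
In particular there is a solution $Z^0=e^{\mu t}\xi_0+O(e^{(\mu+2\eta)t})$.

The exact pleat may drift slowly inside $E$, so we let the model do the same. Let $\cZ$ be the space of maps $\zeta\in W^{10,\infty}((-\infty,0];E)$ that vanish for $t\ge-T$. Let $\|\zeta\|_{\cZ}\le\kappa$, where $\kappa\le\eta/2$ is small. Define
\begin{gather*}
\xi_t=|\xi|\zeta,\quad \xi(0)=\xi_0,\qquad W=e^{\mu t}|\xi|,\qquad W^+=e^{\eta t}W,\\
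\bar Z=Z^0+e^{\mu t}(\xi-\xi_0).
\end{gather*}
Then $|W_t/W-\mu|\le\kappa$ and $\bar Z_t+H\bar Z=W\zeta$. From now on $U$ is $W$ or $W^+$, and constants are independent of $\zeta$ and $\kappa$. Put
\begin{gather*}
\omega[Z]=Z_t'-B_1Z_t-B_2Z',\qquad v[A]=A'-B_1A,\\
\mathcal K=H-2B_1\partial_x+2(B_1^2+B_3).
\end{gather*}
For $t\le-T$ we have $\mathcal K=H+2$, while $WU$ has logarithmic derivative at least $2+2\eta$. The maximum principle and interior parabolic estimates give:
\begin{itemize}
\item[$(**)$] if $g$ and its derivatives up to some order are $O(WU)$, then Duhamel's formula from $-\infty$ solves $Q_t=\mathcal KQ+g$ with the same bounds.
\end{itemize}
With $\bar\omega=\omega[\bar Z]$, let $\bar Q$ be this solution of
\begin{equation}\label{Q}
\bar Q_t=\mathcal K\bar Q+2\bar\omega^2 .
\end{equation}
For $t\le-T$ we have $\bar\omega=(\mu-1)e^{\mu t}\xi'+O((\kappa+e^{\eta t})W)$, and $E$ contains no nonzero constants. So $\int\bar\omega^2dx\ge cW^2$ for all $t$ below a fixed value. Positivity of the heat kernel gives $\bar Q\ge cW^2$ for all $t\le0$. Let
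\[
\bar A=\sqrt{\bar Q},\qquad \bar v=v[\bar A],\qquad \bar y_\sigma=-(\bar v+\sigma\bar\omega)/\bar A\quad(\sigma=\pm1).
\]
We write $[Z]_U$ for the supremum of all derivatives of $Z$ of order at most $6$, divided by $U$. Then $[\bar Z]_W$, $[\bar A]_W$, $[\bar\omega]_W$ and $[\bar v]_W$ are at most $C$.

\begin{obs}
For circles, $\mu=4$ and $\zeta=0$, the model is a multiple of the familiar saddle: $\bar Z=e^{4t}\cos2x$ and $\bar A^2=e^{8t}(6-\frac{18}{11}\cos4x)$.
\end{obs}

\subsection*{The linear problem}
Freezing the rulings at those of the model turns $\cE$ into the linear operator $\cL z=SDz+Hz+\cT\rho$, where
\[
\rho_j^+=\Psi_0(\bar y_{\sigma_j})[z_j,d_j],\qquad \rho_j^-=\Psi_0(\bar y_{-\sigma_j})[z_j,d_{j-1}].
\]
Its continuous counterpart is $\cL^0(Z,A)=(F,G)$, where
\[
F=Z_t+HZ,\qquad G=HA-A_t-\rho_++\rho_-,\qquad \rho_\sigma=\Psi_0(\bar y_\sigma)[Z,Z_t+\sigma A].
\]
We pass from functions to sequences by
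\[
I(Z,A)_j=Z(t_j)+\sum_{i<j}\sigma_ih_iA(t_i).
\]

\begin{lemma}\label{sample}
If $[Z]_U+[A]_U\le1$, then $z=I(Z,A)$ satisfies $\|z\|_{\cX_U}\le C$ and
\[
z_j=Z+O(\delta)\ \text{in }C^{7/2},\qquad d_j=Z_t+\sigma_jA+O(\delta)\ \text{in }C^{5/2}.
\]
Moreover $\|\cL I(Z,A)-I\cL^0(Z,A)\|_{\cY_U}\le C\delta$.
\end{lemma}
\begin{proof}
Consecutive terms of the alternating sum cancel up to $O(\delta h_i)$, and $U$ decays exponentially as $t\to-\infty$. So the sum is $O(\delta)$. Its image under $D$ is exactly $\sigma_jA(t_j)$. Taylor's formula and fineness give the formula for $d_j$, as well as $DSd_j=Z_{tt}-\sigma_jA_t+O(\delta)$ in $C^{1/2}$.

It follows that $(\cL z)_j=F+O(\delta)$ in $C^{3/2}$. Furthermore, up to $O(\delta)$ in $C^{1/2}$,
\begin{align*}
D(Hz)_j&=(HZ)_t+\sigma_jHA,\\
D(\cT\rho)_j&=\tfrac12(\rho_{j+1}^+-\rho_{j+1}^--\rho_j^++\rho_j^-)=-\sigma_j(\rho_+-\rho_-).
\end{align*}
So $D(\cL z)_j=F_t+\sigma_jG+O(\delta)$. The sequence $I(F,G)$ has the same two expansions.
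\end{proof}

The operator $\cL^0$ is triangular. Indeed, in \eqref{psi0} we have $a=F+\sigma A$ and $\tau=\omega[Z]+\sigma v[A]$, so
\[
\rho_+-\rho_-=\frac{2\bar v\bar\omega F+(\bar v^2+\bar\omega^2)A}{\bar A^2}-2\,\frac{\bar\omega\,\omega[Z]+\bar v\,v[A]}{\bar A}-B_3A .
\]
Equation \eqref{Q} is equivalent to $\bar A_t=H\bar A+B_3\bar A+(\bar v^2+\bar\omega^2)/\bar A$. Combining the two identities gives
\begin{equation}\label{G}
\bar AG=(\mathcal K-\partial_t)(\bar AA)+2\bar\omega\,\omega[Z]-2\bar v\bar\omega F/\bar A .
\end{equation}
For $\zeta^*\in\cZ$ put $\cM\zeta^*=(W\zeta^*,-2\bar v\bar\omega W\zeta^*/\bar A^2)$. By \eqref{Q} and \eqref{G},
\begin{equation}\label{model}
\cL^0(\bar Z,\bar A)=\cM\zeta .
\end{equation}

\begin{lemma}\label{cont}
Let all derivatives of $F$ and $G$ be $O(U)$. Then there are $Z$, $A$ and $\zeta^*\in\cZ$, linear in $(F,G)$, with $\cL^0(Z,A)+\cM\zeta^*=(F,G)$. The quantity $[Z]_U+[A]_U+\|\zeta^*\|_{\cZ}$ is controlled by finitely many of the bounds on $F$ and $G$. If $U=W^+$, then $\zeta^*=0$.
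\end{lemma}
\begin{proof}
If $U=W$, let $W\zeta^*$ be the orthogonal projection of $F$ to $E$, multiplied by a cutoff equal to $1$ for $t\le-T-1$ and to $0$ for $t\ge-T$. Otherwise let $\zeta^*=0$. Solve $Z_t+HZ=F-W\zeta^*$ with $Z(0)=0$, and expand in eigenfunctions for $t\le-T-1$.

The part with eigenvalues above $\mu$ is $O(U)$ in $L^2$, because $U_t/U\le\mu+3\eta/2$. Each of the finitely many other components obeys a scalar equation that has an $O(U)$ solution, obtained by integrating from $-\infty$. This is clear when the eigenvalue is below the growth rate of $U$. In the remaining case the eigenvalue is $\mu$, the weight is $W$, and the source vanishes. By $(*)$ we can add a homogeneous solution to $Z$ so that its components are these solutions. Parabolic regularity then bounds the derivatives of $Z$. Finally, \eqref{G} and $(**)$ determine $\bar AA$.
\end{proof}

\begin{prop}\label{inverse}
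For small $\delta$, the operators
\[
\cL:\cX_{W^+}\to\cY_{W^+}\qquad\text{and}\qquad \cX_W\times\cZ\to\cY_W,\quad(w,\zeta^*)\mapsto\cL w+I\cM\zeta^*,
\]
have linear right inverses of norm at most $C$.
\end{prop}
\begin{proof}
Let $\|f\|_{\cY_U}=1$. Solve $\cP w=f$ by Lemma \ref{leapfrog} and put $d=Dw$. The remainder is
\[
g=f-\cL w=(Bw'-\lambda_0w)-\cT\rho .
\]
We show that it is close to a sequence $I(F,G)$. Let $\delta\le\varsigma\le1$.

The bracket is bounded in $C^{5/2}$, its image under $D$ is bounded in $C^{3/2}$, and $\|\cT\rho\|_{3/2}\le C\delta$. Also $\|Dg\|_{3/2}\le C$. Suppose that $i$ and $j$ have the same parity and $|t_i-t_j|\le 2\varsigma$. The bound on $DSd$ gives $|d_i-d_j|_{1/2}\le C\varsigma$, so $|d_i-d_j|_{3/2}\le C\varsigma^{1/2}$ by interpolation. The same holds for the neighbouring indices, and $|w_i-w_j|_{5/2}\le C\varsigma$. Hence
\begin{equation}\label{parity}
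|Dg_i-Dg_j|_{1/2}\le C\varsigma^{1/2}.
\end{equation}

Let $\tilde g(t,x)$ be the piecewise linear interpolant of $g$, and let $\sigma(t)=\sigma_j$ on $[t_j,t_{j+1})$. Let $F$ and $G$ be the mollifications of $\tilde g$ and $\sigma\tilde g_t$, both extended by zero for $t>t_0$. We use a nonnegative kernel of scale $\varsigma$ in $(t,x)$ that involves only earlier times. Then $|F(t_j)-g_j|_{3/2}\le C\varsigma$.

The function $F_t(t_j)+\sigma_jG(t_j)$ is the mollification of $(1+\sigma_j\sigma)\tilde g_t$. It is an average of those $Dg_i$ for which $i$ has the parity of $j$. The total weight of this average is $1+O(\delta/\varsigma)$, since a primitive of $\sigma$ oscillates by $O(\delta)$ on unit intervals. By \eqref{parity},
\[
\|g-I(F,G)\|_{\cY_U}\le C\varsigma^{1/2}+C_\varsigma\delta .
\]
Take $Z,A,\zeta^*$ from Lemma \ref{cont}. By Lemma \ref{sample}, the pair $(w+I(Z,A),\zeta^*)$ has norm at most $C_\varsigma$ and solves our equation with an error at most $C\varsigma^{1/2}+C_\varsigma\delta$. Choose first $\varsigma$ and then $\delta$ so that the error is at most $1/2$. The construction is linear in $f$, so a Neumann series completes the proof.
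\end{proof}

\section{Propagation to infinitely many foldlines}\label{infinite}

\begin{theorem}\label{main}
For every convex family there are $\delta,\eps_0,c_0,M>0$ with the following property. For every $\delta$-fine sequence $(t_j)$, the pattern $(\Gamma_{t_j})$ has a folding motion $\Phi^\eps$, $0\le\eps\le\eps_0$. Each $\Phi^\eps$ embeds the sheet as a graph over a plane domain. For $\eps>0$ mountains and valleys alternate, and the fold angle along $\Gamma_{t_j}$ is everywhere at least $c_0\eps e^{Mt_j}$.
\end{theorem}

Before the proof we estimate the nonlinear part $\cN=\cE-\cL$ near $\bar z=I(\bar Z,\bar A)$.

\begin{lemma}\label{nonlinear}
Let $\kappa$ be small and $\delta\le\kappa^2$. All sequences in the ball $\|z-\bar z\|_{\cX_W}\le2\kappa$ are admissible. For $z,\tilde z$ in this ball,
\[
\|\cN(z)\|_{\cY_W}\le C\kappa^{4/3},\qquad \|\cN(z)-\cN(\tilde z)\|_{\cY_{U}}\le C\kappa^{2/3}\|z-\tilde z\|_{\cX_{U}} .
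\]
On the same ball, for small $\eps$, the map $\cC_\eps$ from $\cX_W$ to $\cY_{W^+}$ has norm and Lipschitz constant at most $C\eps^2$, and it depends continuously on $\eps$.
\end{lemma}
\begin{proof}
By Lemma \ref{sample}, on a strip of sign $\sigma$ we have $a=\sigma\bar A+O(\kappa W)$ and $\tau=\bar\omega+\sigma\bar v+O(\kappa W)$. This gives admissibility. It also shows that $-\tau/a$, and hence the critical point $y$, is within $C\kappa$ of $\bar y_\sigma$.

We have $\cN(z)=\cT(r-\rho)$. The quadratic polynomial \eqref{psi0} is stationary at $-\tau/a$, so $\|r-\rho\|_0\le C(\delta+\kappa^2)$. By Lemma \ref{strip}, $\|r-\rho\|_{3/2}\le C$. The interpolation inequality $|\cdot|_{1/2}\le C|\cdot|_0^{2/3}|\cdot|_{3/2}^{1/3}$ and \eqref{T} give the first estimate.

By Lemma \ref{strip}(2), the increment of $r-\rho$ between $\tilde z$ and $z$ is an average, along the segment joining them, of $\Psi_h(y)-\Psi_0(\bar y_\sigma)$ applied to $z-\tilde z$. By Lemma \ref{strip}(3) this is $O(\kappa)$ in $C^0$ and $O(1)$ in $C^{3/2}$, relative to $\|z-\tilde z\|_{\cX_U}$. The same interpolation gives the second estimate.

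For $\cC_\eps$, relabel the two slopes $n_j^\pm$ as $n_j^{\rm e}$ and $n_j^{\rm o}$, according to whether they belong to the adjacent strip of even or of odd index. The difference $n^{\rm e}_{j+1}-n^{\rm e}_j$ consists of terms $hr$ and possibly of $d_{j+1}-d_{j-1}$, and likewise for $n^{\rm o}$. So $n^{\rm e}$ and $n^{\rm o}$ are bounded Lipschitz functions of $z$ with values in $\cY_W$. The same is true of $|\gamma_x|^2z_{ss}$. It is true of $b,m^{\rm e},m^{\rm o}$ with values in $\cY_{e^{-t}W}\subset\cY_{e^{\eta t}}\subset\cY$. Now $\cY$ is a Banach algebra, and weights multiply under products. Since $\cos\vartheta$ is symmetric in $m^\pm$, the function $1-\cos\vartheta$ is a convergent power series in $\eps b,\eps m^{\rm e},\eps m^{\rm o}$ that starts with quadratic terms. The claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose $\kappa$ small, then $\delta\le\kappa^2$ small, and finally $\eps_0$ small.

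\emph{The equation $\cE(z)=0$.} Let $\mathcal B$ be the set of pairs $(w,\zeta)$ with $\|w\|_{\cX}\le\kappa$ and $\|\zeta\|_{\cZ}\le\kappa$. It is convex, and it is compact for the uniform convergence of each $w_j$ and the locally uniform convergence of $\zeta$. A point of $\mathcal B$ determines $W,\bar z,\cL,\cM$ and $z=\bar z+Ww$. We have
\[
\cE(z)=\cL(Ww)+I\cM\zeta+f,\qquad f=\cL\bar z-I\cM\zeta+\cN(z).
\]
By \eqref{model} and Lemmas \ref{sample} and \ref{nonlinear}, $\|f\|_{\cY_W}\le C\kappa^{4/3}$. Assign to $(w,\zeta)$ the set of all $(w^*,\zeta^*)\in\mathcal B$ such that
\[
\cL(Ww^*)+I\cM\zeta^*+f=0 .
\]
This set is convex, and by Proposition \ref{inverse} it is nonempty for small $\kappa$.

The assignment has closed graph. Indeed, convergence in $\mathcal B$ implies convergence of each $w_j$ in $C^3$ and of $\zeta$ in $C^9$ on compact sets. The integrals and sums from $-\infty$ that define the model have uniformly small tails. So each equation passes to the limit. A map with closed graph from a compact convex subset of a locally convex space to its nonempty convex subsets has a fixed point \cite{glicksberg}. The fixed point gives $\zeta$ and $z^0$ with $\cE(z^0)=0$ and $\|z^0-\bar z\|_{\cX_W}\le\kappa$.

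\emph{The equation $\cE(z)=\cC_\eps(z)$.} Keep this $\zeta$, and let $\mathcal R$ be the right inverse of $\cL$ on $\cY_{W^+}$. For $z=z^0+\mathcal Rg$ the equation becomes
\[
g=\cC_\eps(z^0+\mathcal Rg)-\cN(z^0+\mathcal Rg)+\cN(z^0).
\]
On a ball $\|g\|_{\cY_{W^+}}\le c\kappa$, Lemma \ref{nonlinear} shows that the right side has Lipschitz constant $C(\kappa^{2/3}+\eps^2)$. At $g=0$ it has norm at most $C\eps^2$. The contraction principle gives admissible solutions $z^\eps$, continuous in $\cX_W$ for $0\le\eps\le\eps_0$.

\emph{The motion.} Lemma \ref{build} turns $z^\eps$ into a fold $\Phi^\eps=(\Pi,u)$ with the stated properties, since $W\ge e^{(\mu+\eta)t}$. On each strip the rulings, $\nabla u$ and $\nabla^2u$ depend continuously on $\eps$. The bounds \eqref{decay} and the bound on $\nabla\varphi$ are uniform near the origin. Hence $\nabla\Phi^\eps$ is continuous in $\eps$ for the supremum norm, and $\Phi^0$ is the flat sheet.
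\end{proof}

\begin{cor}\label{cor}
Let $\Gamma$ be a smooth simple closed curve of positive curvature around the origin. There is $\bar c>0$ such that, for all $0<c<\bar c$, the following patterns have a folding motion with alternating mountains and valleys:
\begin{enumerate}
\item $(1+jc)\Gamma$, $0\le j\le N+1$, for every $N$;
\item $(1+c)^{-j}\Gamma$, $j=0,1,2,\dots$
\end{enumerate}
Moreover, let $(\Gamma_t)_{0\le t\le1}$ be any smooth family of simple closed curves of positive curvature with positive normal speed. Then $\Gamma_{j/N}$, $0\le j\le N$, has such a motion for all large $N$, with fold angles that reach a positive lower bound independent of $N$.
\end{cor}
\begin{proof}
A finite fine sequence can be continued inwards with constant step, and the added strips can be cut out after folding. For (1) and (2) use the family $e^t\Gamma$, after rescaling the pattern. In (1) the steps are $h_j=\log(1+1/(j+1/c))\le c$. They satisfy $|h_{j+1}-h_j|\le ch_j$, because $s\log(1+1/s)$ is increasing. In (2) they are constant.

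For the last claim put the origin inside $\Gamma_0$ and extend the family slightly below $t=0$. Consider $e^{f(t)}\Gamma_{g(t)}$, where $f=0$ and $g=t$ for $t\ge0$. For $t<0$ we take $df/dt>0$ and $g$ nondecreasing and close to $0$. For $t\le-1$ we take $df/dt=1$ and $g$ constant. After a shift of $t$ this is a convex family.
\end{proof}

\section{Why the hole cannot be small and the pleat cannot be endless}\label{why}
We now consider the circles of radii $r+j$, $j\ge0$, where the circle $j=0$ bounds the hole. By Corollary \ref{cor}, any finite number of them fold if $r$ is large.

\begin{theorem}\label{hole}
There is $r_0>0$ such that, for $0<r<r_0$ and $N\ge2$, the pattern of circles with radii $r,r+1,\dots,r+N+1$ has no fold.
\end{theorem}

We first recall some local geometry \cite{FT}, \cite[\S3]{alese}. Parametrize a circular foldline by the polar angle $\theta$, and let $2\alpha$ be the fold angle. On the outer side $(+)$ and the inner side $(-)$ there is a ruling transversal to the foldline. Let $\psi^\pm\in(-\frac\pi2,\frac\pi2)$ be its angle with the outer normal, counted towards increasing $\theta$. Let $d\nu^\pm$ be the length element of the Gauss image on that side. Then
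\begin{equation}\label{rel}
d\nu^\pm=\frac{\tan\alpha}{\cos\psi^\pm}\,d\theta,\qquad \tan\psi^++\tan\psi^-=-2\,\frac{d}{d\theta}\log\sin\alpha ,
\end{equation}
and consequently
\begin{equation}\label{dalpha}
\sin\psi^+\,d\nu^++\sin\psi^-\,d\nu^-=-2\,d\alpha .
\end{equation}
The curvature and torsion of the ridge, multiplied by its length element, are $d\theta/\cos\alpha$ and $\pm\frac12(\sin\psi^+d\nu^+-\sin\psi^-d\nu^-)$.

Rulings extend to the boundary of their strip, do not cross, and have constant tangent plane \cite[\S2]{DDHPT}. An inward ruling must reach the next circle. Otherwise it would be a chord, and the rulings that it cuts off would shrink to a tangent of the foldline. Between consecutive foldlines the rulings thus carry $\nu_j^+$ to $\nu_{j+1}^-$. A ruling that leaves the radius $R_1$ at $\theta$ reaches the radius $R_2>R_1$ at
\begin{equation}\label{end}
\theta+\psi^+-\arcsin\big(\tfrac{R_1}{R_2}\sin\psi^+\big).
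\end{equation}
This is increasing in $\psi^+$ and tends to $\theta\pm\arccos(R_1/R_2)$ as $\psi^+\to\pm\frac\pi2$.

\begin{lemma}\label{valley}
Let a foldline of radius $R_1$ be followed by a circle of radius $R_2\ge R_1/0.67$, and let $|\tan\psi^-|\le1$ along it. There is an absolute constant $c>0$ such that
\[
\sin\alpha(\theta)\ge c\min\{\sin\alpha(\theta_1),\sin\alpha(\theta_2)\}\qquad\text{for }\theta_1\le\theta\le\theta_2\le\theta_1+93^\circ .
\]
\end{lemma}
\begin{proof}
Otherwise \eqref{rel} gives a point of $(\theta_1,\theta)$ with $\tan\psi^+\ge\log(1/c)-1$, and a point of $(\theta,\theta_2)$ with $\tan\psi^+\le1-\log(1/c)$. Since $2\arccos0.67>95^\circ$, for small $c$ these two rulings end in reversed order by \eqref{end}. So they cross.
\end{proof}

The next lemma is the only place where injectivity is used. It is a stable version of the fact, used in \cite{DDHPT}, that a flat vertex cannot be folded with mountains only.

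\begin{lemma}\label{atoms}
Suppose that folds exist for a sequence $r\to0$. Let $m$ be the total mass of $\nu=\nu_1^-$. Then $m\le2\pi+o(1)$. After passing to a subsequence and rotating, $\nu/m$ converges weakly to the measure with mass $\frac12$ at each of $\theta=0$ and $\theta=\pi$.
\end{lemma}
\begin{proof}
The rulings of the innermost strip reach the hole, so $\psi_1^-=O(r)$. Take the sphere of radius $\frac12$ around the image of a point of the boundary of the hole. Each ruling meets it once, at an angle $O(r)$ with the radius. These points form a simple closed curve, which we rescale to a curve $\Lambda$ on the unit sphere.

The curve is orthogonal to the rulings up to $O(r)$, and its arc length parameter is $\theta+O(r)$. Taking the component of its curvature vector along the normal of the strip shows that, for a suitable orientation of the sphere, its geodesic curvature is $(1+O(r))\,d\nu+O(r)\,ds$. By Gauss--Bonnet, the area on its left is $2\pi-(1+O(r))m+O(r)$. This gives the bound on $m$, and we may assume that $m$ converges.

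\emph{Case $m\to0$.} Let $\phi=\theta+\psi_1^-$ be the direction of the ruling in the sheet. Along the foldline, the differential of the fold is a rotation $G(\theta)$ with $dG=G\,\Omega\,d\nu$. Here $\Omega$ generates, up to a fixed sign, the rotation about $(\cos\phi,\sin\phi,0)$. Expanding $G(2\pi)=G(0)$ to second order and taking the skew part gives
\[
\int e^{i\phi}\,d\nu=O(m^3),\qquad \iint_{\theta<\tilde\theta}\sin(\phi(\tilde\theta)-\phi(\theta))\,d\nu\,d\nu=O(m^3).
\]
So the plane curves $m^{-1}\int_0^\theta e^{i\phi}d\nu$, parametrized by arc length, subconverge to a closed convex curve of length $1$ and area $0$. This curve is a doubled segment, which proves the claim.

\emph{Case $\lim m>0$.} The curves $\Lambda$ subconverge to a closed curve of length $2\pi$ whose geodesic curvature is the measure $\lim\nu$. Suppose that it lies in an open hemisphere. Central projection turns the curves $\Lambda$ into simple plane curves whose negative curvature has integral $o(1)$. Their total absolute curvature tends to $2\pi$, so the limit is convex. But a convex curve in an open hemisphere is shorter than $2\pi$, a contradiction.

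A closed curve of length $2\pi$ that lies in no open hemisphere consists of two great semicircles \cite{horn}. Hence $\lim\nu$ has atoms at two opposite values of $\theta$ that agree modulo $2\pi$, and otherwise only atoms in $2\pi\mathbb Z$. Its mass is at most $2\pi$. So either the claim holds, or there is a single atom of mass $2\pi$ on a great circle. In the latter case the area on the left of $\Lambda$ tends to $2\pi$, which forces $m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hole}]
We may take $N=2$. Suppose that folds exist for a sequence $r\to0$, as in Lemma \ref{atoms}. Lemma \ref{valley} applies to both foldlines, and $\ell=m/7$ is at most $1$. We show that $\alpha_2$ has a deep valley between two nearby peaks.

Since $\tan\alpha_1\,d\theta/m$ concentrates at $0$ and $\pi$, there are points $p_0<a<b<p_1$ with $p_0,a\to0$ and $b,p_1\to\pi$, such that $\alpha_1>\ell$ at $p_0,p_1$ and $\alpha_1=o(m)$ at $a,b$. Every point of $[a,b]$ is within $93^\circ$ of $p_0$ or $p_1$. So Lemma \ref{valley} gives $\alpha_1=o(m)$ uniformly on $[a,b]$.

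\emph{The valley.} We have $\arccos\frac{r+1}{r+2}\to60^\circ$. The rulings that end on the arc $L=[80^\circ,100^\circ]$ of the second foldline therefore start on a subinterval of $[a,b]$. Split this subinterval at $90^\circ$. On the first part \eqref{end} keeps $\psi_1^+$ away from $-\frac\pi2$, so that
\[
d\nu_1^+\le\sin\psi_1^+\,d\nu_1^++C\tan\alpha_1\,d\theta .
\]
By \eqref{dalpha} the integral of the right side is $o(m)$. The second part is symmetric. Hence $\nu_2^-(L)=o(m)$, and $\alpha_2=o(m)$ at some point of $L$.

\emph{The peaks.} Let $a'$ be the last point before $a$ where $\alpha_1=\ell$. Then $a'\to0$ and $\int_{a'}^a\tan\alpha_1\,d\theta=o(m)$. By \eqref{dalpha},
\[
\int_{a'}^a\sin\psi_1^+\,d\nu_1^+=2\ell+o(m).
\]
For any fixed $\psi_*<\frac\pi2$, the rulings with $\psi_1^+\le\psi_*$ contribute at most $o(m)$. The others thus carry mass at least $\ell$, and for $\psi_*$ close to $\frac\pi2$ they end in $[55^\circ,65^\circ]$. Since $d\nu_2^-\le2\tan\alpha_2\,d\theta$, we have $\tan\alpha_2\ge\ell$ at some point of this arc. Symmetrically, the same holds at some point of $[115^\circ,125^\circ]$.

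The two peaks are at most $70^\circ$ apart and enclose $L$. This contradicts Lemma \ref{valley} on the second foldline.
\end{proof}

The infinite patterns of Theorem \ref{main} accumulate at the centre. The last result shows that an equally spaced pleat growing outwards behaves differently.

\begin{prop}\label{outwards}
Let $r>0$. In every fold of the infinite pattern of circles with radii $r+j$, $j\ge0$, the supremum of the fold angles is at least $2\pi/3$. This holds even if self-intersections are allowed, and the bound is then attained. In particular the pattern has no folding motion.
\end{prop}
\begin{proof}
Put $J_j=\int\tan\alpha_j\,d\theta=\int\cos\psi_j^\pm\,d\nu_j^\pm$ and $M_j=\int\sin^2\psi_j^+\,d\nu_j^+$. Along a ruling we have $\sin\psi_{j+1}^-=q_j\sin\psi_j^+$, where $q_j=(r+j)/(r+j+1)$. Hence
\[
J_{j+1}-J_j=\int(\cos\psi_{j+1}^--\cos\psi_j^+)\,d\nu_j^+\ge\tfrac12(1-q_j^2)M_j .
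\]
Suppose that $\sup\alpha<\pi/3$. Then $J_j$ increases to a finite positive limit. Thus $\sum M_j/j<\infty$, and $M_{j-1}+M_j\to0$ along a subsequence. The masses of $\nu_j^\pm$ are at most $J_j+M_{j-1}+M_j$, so $\int|\sin\psi_j^\pm|\,d\nu_j^\pm\to0$ by Cauchy--Schwarz.

By \eqref{dalpha}, along this subsequence $\alpha_j$ tends uniformly to a constant $\alpha_\infty>0$. The total absolute torsion of the ridge tends to zero. Since its Frenet frame closes up, $1/\cos\alpha_\infty$ is an integer. So $\alpha_\infty\ge\pi/3$, a contradiction.

The bound is attained by the doubly wound cone $\rho e^{i\theta}\mapsto(\frac\rho2e^{2i\theta},\frac{\sqrt3}2g(\rho))$, where $g$ has slope $1$ and $-1$ on alternate strips.
\end{proof}

\section{Future work}
Our constants come from compactness and perturbation arguments and are not explicit. It would be interesting to find the smallest hole around which the circular pleat folds for all $N$, and to know how far the motion of Theorem \ref{main} can be continued. Theorem \ref{hole} concerns folds that are $C^3$ on each closed strip. We have not extended it to the larger class of \cite{DDHPT}, where the second derivatives may jump inside a strip. Finally, Proposition \ref{outwards} excludes a folding motion of the endless equally spaced pleat, but we do not know whether that pattern has an embedded fold with large fold angles.

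\begin{thebibliography}{99}
\bibitem{alese} L. Alese, \emph{Propagation of curved folding: the folded annulus with multiple creases exists}, Beitr. Algebra Geom. 63 (2022), 19--43. Numbering as in arXiv:2008.02660.
\bibitem{ABB} W. Arendt, C. Batty and S. Bu, \emph{Fourier multipliers for H\"older continuous functions and maximal regularity}, Studia Math. 160 (2004), 23--51.
\bibitem{AV} A. O. H. Axelsson and J. G. Verwer, \emph{Boundary value techniques for initial value problems in ordinary differential equations}, Math. Comp. 45 (1985), 153--171.
\bibitem{DDHPT} E. D. Demaine, M. L. Demaine, V. Hart, G. N. Price and T. Tachi, \emph{(Non)existence of pleated folds: how paper folds between creases}, Graphs Combin. 27 (2011), 377--397.
\bibitem{lens} E. D. Demaine, M. L. Demaine, D. A. Huffman, D. Koschitz and T. Tachi, \emph{Characterization of curved creases and rulings: design and analysis of lens tessellations}, arXiv:1502.03191.
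\bibitem{DDMS} M. A. Dias, L. H. Dudte, L. Mahadevan and C. D. Santangelo, \emph{Geometric mechanics of curved crease origami}, Phys. Rev. Lett. 109 (2012), 114301.
\bibitem{DS} M. A. Dias and C. D. Santangelo, \emph{The shape and mechanics of curved fold origami structures}, arXiv:1210.0778.
\bibitem{FT} D. Fuchs and S. Tabachnikov, \emph{More on paperfolding}, Amer. Math. Monthly 106 (1999), 27--35.
\bibitem{glicksberg} I. L. Glicksberg, \emph{A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points}, Proc. Amer. Math. Soc. 3 (1952), 170--174.
\bibitem{horn} R. A. Horn, \emph{On Fenchel's theorem}, Amer. Math. Monthly 78 (1971), 380--381.
\bibitem{huffman} D. A. Huffman, \emph{Curvature and creases: a primer on paper}, IEEE Trans. Comput. C-25 (1976), 1010--1019.
\bibitem{LM} J.-L. Lions and B. Malgrange, \emph{Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques}, Math. Scand. 8 (1960), 277--286.
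\bibitem{mundilova} K. Mundilova, \emph{On the rigid-ruling folding of curved creases: conjugate-net preserving isometric deformations of semi-discrete globally developable conjugate-nets}, arXiv:2603.06420.
\end{thebibliography}

\end{document}
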